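\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{noitemsep}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}

\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\ol}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
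\renewcommand{\phi}{\varphi}
\renewcommand{\nsim}{\not\sim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\characteristic}{char}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\numberwithin{equation}{section}

\title{Special local Moufang sets with abelian Hua subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, in every characteristic, the special local Moufang sets with abelian root groups, abelian Hua subgroup and more than three equivalence classes. They correspond to certain quadratic forms over local rings. When the residue characteristic is not $2$ and there are more than six classes, we need no assumption on the root groups, and only $\PSL_2$ over a local ring occurs. Both bounds are sharp.
\end{abstract}

\section{Introduction}

A \emph{local Moufang set} is a set $X$ with an equivalence relation and a conjugacy class of permutation groups $\{U_x\mid x\in X\}$, such that $U_x$ fixes $x$ and is regular on the points not equivalent to $x$, and such that the set $\ol X$ of classes becomes a Moufang set. The notion is due to T.~De Medts and E.~Rijcken \cite{DR}. The basic example is $\M(R)$, given by the action of $\PSL_2(R)$ on the projective line over a local ring $R$. (Our local rings are commutative.) The main result of their paper \cite[Theorem~5.20]{DR} recognizes $\M(R)$, for $2\in R^\times$, from the conditions
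\begin{enumerate}[label=\textnormal{(R\arabic*)},leftmargin=10ex]
\item the local Moufang set is special;
\item the root groups are abelian;
\item the Hua subgroup is abelian;
\item the double of every unit is a unit;
\end{enumerate}
together with a fifth one, an identity prescribing the action of $U_\infty$ on the class of $\infty$. This theorem reappears in Rijcken's thesis \cite[Chapter~6]{Rij}. There is a variant for local Jordan pairs \cite{DRJ}, which also excludes residue characteristic $2$.

For Moufang sets, less is needed. The field case of the theorem was proved by De Medts and R.~Weiss \cite{DW}, characteristic $2$ was settled by M.~Gr\"uninger \cite{Gr}, and (R2) follows from (R1) and (R3) by work of Y.~Segev \cite{Seg} and of De Medts, Segev and K.~Tent \cite{DST}. In this paper, we determine how much of this remains true in the local setting.

We first remove (R4) and the fifth condition. If $\abs{\ol X}>3$, then (R1)--(R3) hold precisely for the local Moufang sets of the quadratic forms $q\colon W\to S$ over a local ring $S$ that represent $1$ and whose polar form satisfies $f(x,y)z=f(x,z)y$ (Theorem~\ref{thm:class}). If $2\in S^\times$, this gives $\M(S)$. In residue characteristic $2$ there are many more examples, but each is a quotient of a local Moufang subset of some $\M(R)$. The forms are introduced in Section~\ref{se:3} and recovered from the local Moufang set in Section~\ref{se:4}.

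In Section~\ref{se:5}, we remove (R2) and the fifth condition. If $\abs{\ol X}>6$, then (R1), (R3) and (R4) characterize the $\M(R)$ with $2\in R^\times$ (Theorem~\ref{thm:PSL2}). We also give a characterization of $\M(R)$ that is valid for all local rings, including those with residue field $\F_2$ (Theorem~\ref{thm:all}).

The last section shows that neither bound on $\abs{\ol X}$ can be lowered. It also shows that (R1) and (R3) force the root groups to be abelian over a residue field $k$ if and only if $\characteristic k\neq2$ and $\abs k>5$ (Theorem~\ref{thm:sharp}). The exception over $\F_5$ has $96$ points and comes from the hexacode. We do not classify the exceptional examples themselves.

\section{Basic properties of local Moufang sets}\label{se:2}

\subsection{Notation and known facts}

We follow the conventions of \cite{DR}; in particular, permutations act on the right. A local Moufang set $\M$ consists of a set $(X,\sim)$ with $\abs{\ol X}>2$ and \emph{root groups} $U_x\leq\Sym(X,\sim)$, generating a group $G$, such that:
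\begin{enumerate}[leftmargin=10ex]
\item[(LM1)] if $x\sim y$, then $U_x$ and $U_y$ induce the same group on $\ol X$;
\item[(LM2)] $U_x$ fixes $x$ and is regular on $X\setminus\ol x$;
\item[(LM2')] the group induced by $U_x$ is regular on $\ol X\setminus\{\ol x\}$;
\item[(LM3)] $U_x^g=U_{xg}$ for all $g\in G$.
\end{enumerate}
We call the induced Moufang set $\ol\M$ on $\ol X$ the \emph{residue} of $\M$.

\begin{notation}
Fix points $0\nsim\infty$, and put $W:=X\setminus\ol\infty$. For $x\in W$, let $\alpha_x\in U_\infty$ map $0$ to $x$. The rule $x+y:=x\alpha_y$ makes $W$ a group isomorphic to $U_\infty$, not necessarily abelian. The classes in $W$ are the cosets of the normal subgroup $W^\circ:=\ol0$, and $\ol W:=W/W^\circ$ has order $\abs{\ol X}-1$. The elements of $W^\times:=W\setminus W^\circ$ are the \emph{units}.

For a unit $x$, the \emph{$\mu$-map} $\mu_x$ is the unique element of $U_0\alpha_xU_0$ interchanging $0$ and $\infty$. We fix a unit $e$ and put $\tau:=\mu_e$. The \emph{Hua subgroup} is $H:=\langle\mu_x\mu_y\mid x,y\in W^\times\rangle$, and $\M$ is \emph{special} if $(-x)\tau=-(x\tau)$ for all units $x$.
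\end{notation}

The units generate $W$, and a subgroup of $W$ containing a class contains $W^\circ$. The $\mu$-map $\mu_x$ induces $\mu_{\ol x}$ on the residue, so each of (R1)--(R4) passes to $\ol\M$. We will use the following results from \cite{DR}: Proposition~2.6 and Lemmas 2.14, 2.17, 5.2, 5.3, 5.5 and~5.8.

\begin{lemma}\label{lem:known}
Let $x,y$ be units in a local Moufang set $\M$.
\begin{enumerate}
\item $G=\langle U_\infty,\tau\rangle$, and $G$ is transitive on the pairs of inequivalent points.
\item\label{k:mu} $\mu_{-x}=\mu_x^{-1}$ and $\mu_x=\alpha_{(-x)\tau^{-1}}^\tau\,\alpha_x\,\alpha_{-(x\tau^{-1})}^\tau$.
\end{enumerate}
If $\M$ is special, then moreover:
\begin{enumerate}[resume]
\item\label{k:neg} $x\mu_x=-x$ and $(-y)\mu_x=-(y\mu_x)$.
\item\label{k:sum} If $x+y$ is a unit, then $x\mu_{x+y}=-y-x+x\mu_y-y$.
\item\label{k:half} If $2x$ is a unit, then there is exactly one $z\in W$ with $2z=x$.
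\item\label{k:inv} If $W$ is abelian and $\abs{\ol X}>3$, then $\mu_x^2=1$.
\end{enumerate}
\end{lemma}

An \emph{automorphism} of $\M$ is an element $g\in\Sym(X,\sim)$ with $U_x^g=U_{xg}$ for all $x$.

\begin{lemma}\label{lem:aut}
An automorphism $g$ fixing $0$ and $\infty$ induces an automorphism of the group $W$, and $\mu_x^g=\mu_{xg}$ for all units $x$. If $g$ fixes all units, then $g=1$.
\end{lemma}
\begin{proof}
We have $\alpha_x^g=\alpha_{xg}$ and $U_0^g=U_0$, which gives the first two claims. If $g$ fixes all units, then it centralizes the transitive group $G=\langle\alpha_x,\mu_x\mid x\in W^\times\rangle$. Since it has a fixed point, it is trivial.
\end{proof}

\subsection{Two recognition principles}

Our first principle says that the action on $\ol\infty$ is determined by the rest of the structure. This is why no analogue of the fifth condition will be needed.

\begin{proposition}\label{pr:iso}
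Let $\M$ and $\M'$ be local Moufang sets whose $\mu$-maps are involutions. Let $\phi\colon W\to W'$ be a group isomorphism with $\phi(W^\times)=W'^\times$ and $\phi(w\mu_x)=\phi(w)\mu_{\phi(x)}$ for all units $w,x$. Then $\phi$ extends to an isomorphism $\M\to\M'$.
\end{proposition}
\begin{proof}
Put $\tau':=\mu_{\phi(e)}$ and $\phi(n\tau):=\phi(n)\tau'$ for $n\in W^\circ$. Then $\phi$ is a bijection $X\to X'$ that respects the equivalence and intertwines $\tau$ and $\tau'$. Let $y$ be a unit. By Lemma~\ref{lem:known}\ref{k:mu}, we have $\alpha_y=\alpha_{-((-y)\tau)}^\tau\,\mu_y\,\alpha_{y\tau}^\tau$. Hence, for $n\in W^\circ$,
\[
(n\tau)\alpha_y=(u\tau+y\tau)\tau,\qquad\text{where } u:=\bigl(n-(-y)\tau\bigr)\tau\mu_y .
\]
Here $\mu_y$ is applied to a unit, and both sums are formed in $W$. So $\phi$ respects each operation in this formula, and it intertwines $\alpha_y$ and $\alpha_{\phi(y)}$ on all of $X$. It therefore carries $U_\infty$ to $U'_\infty$ and $G$ to $G'$, and by (LM3) it matches all root groups.
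\end{proof}

The second principle will only be used to build examples.

\begin{proposition}\label{pr:normal}
Let $\Gamma\leq\Sym(X,\sim)$ be transitive, with $\abs{\ol X}>2$. Let $U$ be a normal subgroup of $\Gamma_\infty$ that is regular on $X\setminus\ol\infty$ and induces a regular group on $\ol X\setminus\{\ol\infty\}$. Then the groups $U_{\infty g}:=U^g$ form a local Moufang set, and $H\leq\Gamma_{0,\infty}$. It is special if some $\sigma\in\Gamma$ interchanges $0$ and $\infty$ and satisfies $(-x)\sigma=-(x\sigma)$ for all units $x$.
\end{proposition}
\begin{proof}
Only (LM1) needs an argument. If $x\sim y$, choose $z\nsim x$ and $g\in U_z$ with $xg=y$. By (LM2'), $g$ is trivial on $\ol X$, and $U_y=U_x^g$. For the last claim, $\sigma^{-1}\tau$ commutes with negation by Lemma~\ref{lem:aut}.
\end{proof}

\section{Constructing local Moufang sets from quadratic forms}\label{se:3}

\subsection{The construction \texorpdfstring{$\M(W,q)$}{M(W,q)}}

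\begin{definition}
A \emph{quadratic line} $(S,W,q)$ consists of a local ring $(S,\m)$, an $S$-module $W$ and a quadratic form $q\colon W\to S$ with $q(e)=1$ for some $e\in W$, such that the polar form $f(x,y):=q(x+y)-q(x)-q(y)$ satisfies
\begin{equation}\label{eq:line}
f(x,y)z=f(x,z)y\qquad\text{for all }x,y,z\in W.
\end{equation}
It is \emph{reduced} if $W$ is faithful and the ring $S$ is generated by the invertible values of $q$ and their inverses.
\end{definition}

The module $W$ need not be projective or finitely generated. By \eqref{eq:line}, the expressions $f(x,y)z$ and $f(x,y)f(z,w)=f(f(x,y)z,w)$ are symmetric in all their variables. In particular,
\[
f(x,y)y=2q(y)x\qquad\text{and}\qquad f(x,y)^2=4q(x)q(y).
\]
It follows that $W^\circ:=\{x\mid q(x)\in\m\}$ is a submodule containing $\m W$, and that $f(W^\circ,W)\subseteq\m$.

The following is the usual construction of a quadric; compare the orthogonal local Moufang sets of \cite[Chapter~8]{Rij}. We verify it in the generality we need.

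\begin{construction}\label{constr}
Let $(S,W,q)$ be a quadratic line, and $k:=S/\m$. Write $[a,x,b]$ for the $S^\times$-orbit of $(a,x,b)\in S\oplus W\oplus S$, and let
\[
X:=\{[a,x,b]\mid q(x)=ab,\ a\text{ or }b\text{ invertible}\}.
\]
Two points are equivalent if they define the same line in $k\oplus W/W^\circ\oplus k$. We identify $x\in W$ with $[1,x,q(x)]$ and put $\infty:=[0,0,1]$. The classes are then the cosets of $W^\circ$ and the set $\ol\infty=\{[q(n),n,1]\mid n\in W^\circ\}$. The linear maps
\[
\alpha_y\colon(a,x,b)\mapsto\bigl(a,\,x+ay,\,b+f(x,y)+aq(y)\bigr),\qquad
\tau\colon(a,x,b)\mapsto(b,-x,a)
\]
preserve $X$ and the equivalence. The group $U:=\{\alpha_y\mid y\in W\}$ fixes $\infty$ and acts on $W$ by translations, and $\tau$ interchanges $0$ and $\infty$. We write $\M(W,q)$ for the structure $\M(U,\tau)$ of \cite[Construction~1]{DR}, in which $U_\infty=U$ and $U_0=U^\tau$.
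\end{construction}

\begin{proposition}\label{pr:constr}
$\M(W,q)$ is a local Moufang set satisfying \textnormal{(R1)--(R3)}. Its $\mu$-maps are involutions, and $w\mu_y=-q(y)q(w)^{-1}w$ for all units $w,y$.
\end{proposition}
\begin{proof}
By \cite[Lemma~4.4 and Theorem~4.6]{DR}, we have a local Moufang set as soon as $U^{\tau\mu_y}=U$ for all units $y$, with $\mu_y$ defined by the formula in Lemma~\ref{lem:known}\ref{k:mu}. Put $c:=q(y)$. Since $(-y)\tau=-(y\tau)=c^{-1}y$, we have $\mu_y=\gamma\alpha_y\gamma$, where
\[
\gamma=\alpha_{c^{-1}y}^\tau\colon(a,x,b)\mapsto\bigl(a-c^{-1}f(x,y)+c^{-1}b,\ x-c^{-1}by,\ b\bigr).
\]
Evaluating on the three summands and using $f(x,y)y=2cx$, we find
\[
\mu_y\colon(a,x,b)\mapsto(c^{-1}b,-x,ca).
\]
So $\tau\mu_y$ is the diagonal map $(a,x,b)\mapsto(c^{-1}a,x,cb)$, which conjugates $\alpha_z$ to $\alpha_{cz}$. The remaining claims can be read off from these formulas.
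\end{proof}

\subsection{The relation with \texorpdfstring{$\PSL_2(R)$}{PSL2(R)}}

\begin{example}\label{ex:sub}
Let $S\subseteq R$ be local rings with $S\cap R^\times=S^\times$. Let $J\subseteq R$ be an $S$-submodule containing $1$, such that $x^2\in S$ for all $x\in J$. Then $q(x):=x^2$ makes $J$ a quadratic line. The injection $X\to\P^1(R)$ given by $[1,x,x^2]\mapsto[1,x]$ and $[n^2,n,1]\mapsto[n,1]$ intertwines $\alpha_y$ and $\tau$ with $\begin{bsmallmatrix}1&y\\0&1\end{bsmallmatrix}$ and $\begin{bsmallmatrix}0&1\\-1&0\end{bsmallmatrix}$. Thus $\M(J,q)$ is a local Moufang subset of $\M(R)$. For $S=J=R$ we get $\M(R)$ itself, in which $w\mu_y=-y^2w^{-1}$.
\end{example}

\begin{example}
Let $k$ be a field of characteristic $2$ and $S=k[\epsilon]/(\epsilon^2)$. Let $W=S/\m\oplus S$ and $q(t,s)=t^2+\epsilon s^2$, where we identify $S/\m$ with $k$. Then $f=0$, so this is a quadratic line. The element $\mu_{(1,0)}\mu_{(1,1)}$ of $H$ acts on $W$ as $1+\epsilon$. It fixes the unit $(1,0)$ but not $(1,1)$. In $\M(R)$, the Hua subgroup acts freely on the units, so $\M(W,q)$ does not embed in any $\M(R)$.
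\end{example}

Nevertheless, Example~\ref{ex:sub} accounts for everything up to quotients.

\begin{proposition}\label{pr:quot}
Every $\M(W,q)$ is a quotient of a local Moufang set as in Example~\ref{ex:sub}, with $R$ a local domain. That is, there is a surjection of the point sets that is bijective on classes and induces surjections of the root groups.
\end{proposition}
\begin{proof}
Let $P:=\mathbb Z[t_x\mid x\in W]$. Let $S_0$ be the subring generated by all $t_x^2$ and $2t_xt_y$, and let $J_0:=\sum_zS_0t_z$. Consider a product of these generators, possibly with one further factor $t_z$, and the rules
\[
(2t_xt_x)=2(t_x^2),\qquad(2t_xt_y)t_z=(2t_xt_z)t_y,\qquad(2t_xt_y)(2t_zt_w)=(2t_xt_z)(2t_yt_w).
\]
They turn the product into a power of $2$ times a product in which no variable is repeated outside the factors $t_x^2$. Two products of the latter kind involving the same monomial are transformed into each other by the rules, and different monomials are linearly independent. The rules remain true under the substitution $t_x^2\mapsto q(x)$, $2t_xt_y\mapsto f(x,y)$, $t_z\mapsto z$. This substitution therefore defines a ring homomorphism $\rho\colon S_0\to S$ and a $\rho$-semilinear surjection $\pi\colon J_0\to W$. Expanding the square shows that $u^2\in S_0$ and $\rho(u^2)=q(\pi(u))$ for all $u\in J_0$.

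As $P$ is integral over $S_0$, it has a prime ideal $\mathfrak P$ over $\mathfrak p:=\rho^{-1}(\m)$. Put $R:=P_{\mathfrak P}$, $S':=(S_0)_{\mathfrak p}$ and $J:=t_e^{-1}S'J_0$. These data are as in Example~\ref{ex:sub}. The maps $\rho$ and $\pi$ extend to the localizations, and $[a,u,b]\mapsto[\rho(a),\pi(t_eu),\rho(b)]$ is the required surjection.
\end{proof}

\section{Special local Moufang sets with abelian root groups}\label{se:4}

\subsection{Constructing a quadratic form}

Until Theorem~\ref{thm:class}, we assume that $\M$ satisfies (R1)--(R3) and that $\abs{\ol X}>3$.

\begin{notation}
By Lemma~\ref{lem:aut}, we may view $H$ as a group of automorphisms of $W$. Let $S$ be the subring of $\End(W)$ generated by $H$. It is commutative, and we write its action on the left. As in \cite{DW,DR}, we start from the Hua maps: for a unit $x$, put $q(x):=\tau\mu_x\in H$. We write $f(x,y):=q(x+y)-q(x)-q(y)$ whenever the three terms are defined.
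\end{notation}

The $\mu$-maps are involutions by Lemma~\ref{lem:known}\ref{k:inv}. So $\tau$ inverts the generators $q(x)$ of the abelian group $H$, and hence every $\mu$-map inverts $H$. It follows that $\mu_{hx}=h^{-1}\mu_xh=\mu_xh^2$. Thus $q(e)=1$ and
\begin{equation}\label{eq:hom}
q(-x)=q(x),\qquad q(hx)=h^2q(x)\qquad(h\in H).
\end{equation}
Writing $\mu_x=\mu_w(\mu_w\mu_x)$ and using $w\mu_w=-w$, we get
\begin{equation}\label{eq:mu}
w\mu_x=-q(x)q(w)^{-1}w\qquad(w,x\in W^\times).
\end{equation}
Lemma~\ref{lem:known}\ref{k:sum} now says that, whenever $x$, $w$ and $x+w$ are units,
\begin{equation}\label{eq:key}
q(x+w)w=q(x)w+q(w)(w+2x),\qquad\text{that is,}\qquad f(x,w)w=2q(w)x.
\end{equation}
Our goal is to extend $q$ to a quadratic form on $W$ satisfying \eqref{eq:line}.

\begin{proposition}\label{pr:odd}
Either \textnormal{(R4)} holds or $2W\subseteq W^\circ$. In the first case, $s\mapsto se$ is a bijection $S\to W$, we have $2\in S^\times$, and $q(se)=s^2$ whenever $se$ is a unit.
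\end{proposition}
\begin{proof}
Let $w$ be a unit. By \eqref{eq:key}, the subgroup $\{x\mid 2x\in Sw\}$ contains every class of units other than $\ol{-w}$. There is such a class, and the subgroup also contains $w$, so $2W\subseteq Sw$. Moreover, if $x$ and $2x$ are units, then \eqref{eq:key} gives
\begin{equation}\label{eq:four}
q(2x)x=4q(x)x,
\end{equation}
so $4x$ is a unit. If $2w\in W^\circ$ for some unit $w$, then $4W\subseteq W^\circ$, so no such $x$ exists and $2W\subseteq W^\circ$.

Now assume (R4). By \eqref{eq:four}, every unit lies in $2W$, so $W=2W=Se$. Since $S$ is commutative and acts faithfully, $s\mapsto se$ is a bijection, and $2\in S^\times$. Let $x=se$ be a unit. Replacing $x$ by $-x$ if necessary, we may assume that $x+e$ is a unit. Then $f(x,e)e=2x$ gives $f(x,e)=2s$, and $f(x,e)x=2q(x)e$ gives $q(x)=s^2$.
\end{proof}

\subsection{Residue characteristic \texorpdfstring{$2$}{2}}

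In this subsection, we assume that $2W\subseteq W^\circ$. Then $\ol W$ is an elementary abelian $2$-group of order at least $4$, and the sum of two units is a unit exactly when they are inequivalent. An element of $S$ is no longer determined by its value on $e$. The next lemma is our substitute.

\begin{lemma}\label{lem:ann}
An element $s\in S$ is zero in each of the following cases:
\begin{enumerate}
\item\label{a:h} $hs=s$ for all $h\in H$;
\item\label{a:cl} $s$ annihilates all units outside $m$ classes, for some integer $m<\frac34\abs{\ol W}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every unit is a sum $x+y$ of two inequivalent units. Applying \eqref{eq:key} to the pair $(y,x-y)$, we get
\[
\bigl(q(x)-q(y)\bigr)(x-y)=q(x-y)(x+y).
\]
Hence $W=\sum_{h\in H}(h-1)W$, which proves \ref{a:h}. In case \ref{a:cl}, the kernel of $s$ contains a class, and hence contains $W^\circ$. It misses at most $m$ classes, so its index is at most $2$. Then $H$ acts trivially on $W/\ker s$, and \ref{a:h} applies.
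\end{proof}

Note that $m=2$ is always allowed, and that $m=5$ is allowed if $\abs{\ol W}\geq8$. We will use the next lemma both before and after extending $q$.

\begin{lemma}\label{lem:sym}
Suppose that $q$ has been extended to a map $Y\to S$, with $W^\times\subseteq Y\subseteq W$, such that \eqref{eq:key} holds whenever $w$ is a unit and $x,x+w\in Y$. Let $y,w$ be inequivalent units, and suppose that $x$, $x+y$, $x+w$ and $x+y+w$ lie in $Y$. Then $f(x,y)w=f(x,w)y$.
\end{lemma}
\begin{proof}
Put $s:=f(x,y+w)+f(y,w)=f(x+y,w)+f(x,y)=f(x+w,y)+f(x,w)$. By \eqref{eq:key}, these three expressions give
\begin{align*}
s(y+w)&=2q(y+w)x+2q(y)w+2q(w)y,\\
sw&=2q(w)(x+y)+f(x,y)w,\\
sy&=2q(y)(x+w)+f(x,w)y.
\end{align*}
Hence $f(x,y)w+f(x,w)y=2f(y,w)x$. Since $S$ is commutative, two more applications of \eqref{eq:key} give
\[
2f(y,w)x=q(w)^{-1}f(x,w)f(y,w)w=2f(x,w)y.\qedhere
\]
\end{proof}

Write $\Delta_ag(x):=g(x+a)-g(x)$. For $n\in W^\circ$ and inequivalent units $x,y$, put
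\begin{equation}\label{eq:c}
c_n(x,y):=\Delta_nq(x)+\Delta_nq(y)-\Delta_nq(x+y).
\end{equation}
For a quadratic form, this expression equals $q(n)$. Subtracting \eqref{eq:key} for $(x,y)$ from \eqref{eq:key} for $(x+n,y)$, we get
\begin{equation}\label{eq:diff}
\bigl(\Delta_nq(x+y)-\Delta_nq(x)\bigr)y=2q(y)n,
\qquad\text{so}\qquad
c_n(x,y)y=\Delta_nq(y)y-2q(y)n.
\end{equation}

\begin{lemma}\label{lem:F4}
If $\abs{\ol W}=4$ and $a,b\in W^\circ$, then $F:=\Delta_a\Delta_bq$ is constant on $W^\times$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ann}\ref{a:cl}, an element of $S$ annihilating one class of units is zero. The right-hand side of the first identity in \eqref{eq:diff} does not depend on $x$. Taking $n=a$ and applying $\Delta_b$, we find
\begin{equation}\label{eq:F}
\bigl(F(x)-F(y)\bigr)(x-y)=0\qquad\text{for all inequivalent units }x,y.
\end{equation}
Let $c\in W^\circ$, and let $y,y'$ be units inequivalent to $x$. The alternating sum of \eqref{eq:F} over the four pairs in $\{x+c,x\}\times\{y,y'\}$ is
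\[
\Delta_cF(x)\,(y-y')=-\bigl(F(y)-F(y')\bigr)c.
\]
The differences $y-y'$ cover the class of $x$. Hence $\Delta_cF(x)$ is $S$-linear in $c$ and depends on $x$ only through $\ol x$. Next, comparing \eqref{eq:F} for $(x+c,y+c)$ and for $(x,y)$ shows that $\Delta_cF(x)-\Delta_cF(y)$ annihilates $x-y$. Letting $x$ run through its class, we obtain $\Delta_cF(x)=\Delta_cF(y)$.

So $\Theta(a,b,c):=\Delta_a\Delta_b\Delta_cq(x)$ does not depend on the unit $x$. It is symmetric and linear in $c$, hence trilinear. Together with \eqref{eq:hom}, this gives
\[
h^3\Theta(a,b,c)=\Theta(ha,hb,hc)=h^2\Theta(a,b,c)\qquad(h\in H),
\]
so $\Theta=0$ by Lemma~\ref{lem:ann}\ref{a:h}. Thus $F$ is constant on each class. By \eqref{eq:F}, the difference $F(x)-F(y)$ then annihilates the whole class of $x-y$, so it is zero.
\end{proof}

\begin{lemma}\label{lem:c}
The element $c_n(x,y)$ does not depend on the inequivalent units $x,y$.
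\end{lemma}
\begin{proof}
It is symmetric in $x$ and $y$, and there are at least three classes of units. So it suffices to prove that $c_n(x,y)=c_n(x,y')$ for all units $y,y'\nsim x$.

Suppose that $\abs{\ol W}=4$. By Lemma~\ref{lem:F4}, $c_n(x,y)$ depends only on the classes of $x$ and $y$. By \eqref{eq:diff} and symmetry, $c_n(x,y)-c_n(x,y')$ annihilates $x$. It therefore annihilates the class of $x$, and it is zero.

Suppose that $\abs{\ol W}\geq8$. We have $c_n(x,y)=\Delta_nq(x)-f(x,y+n)+f(x,y)$. If the unit $w$ lies outside the classes of $x$, $y$ and $x+y$, then Lemma~\ref{lem:sym} with $Y=W^\times$ gives
\[
c_n(x,y)w=\Delta_nq(x)w-f(x,w)n.
\]
The right-hand side does not involve $y$. So $c_n(x,y)-c_n(x,y')$ annihilates all units outside five classes, and it is zero by Lemma~\ref{lem:ann}\ref{a:cl}.
\end{proof}

\begin{proposition}\label{pr:even}
Define $q(n):=c_n(x,y)$ for $n\in W^\circ$. Then $q\colon W\to S$ is a quadratic form satisfying \eqref{eq:line}.
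\end{proposition}
\begin{proof}
By Lemma~\ref{lem:c}, the identities \eqref{eq:hom} hold on all of $W$, and clearly $q(0)=0$. Let $w$ be a unit and $n\in W^\circ$. By \eqref{eq:diff}, identity \eqref{eq:key} holds for the pair $(n,w)$. For the pair $(n,-w)$, it can be rearranged as
\[
q(n)w=q(n-w)w+q(w)\bigl(w+2(n-w)\bigr),
\]
which is \eqref{eq:key} for the pair $(n-w,w)$. So Lemma~\ref{lem:sym} applies with $Y=W$, and
\begin{equation}\label{eq:sym}
f(x,y)w=f(x,w)y\qquad\text{for all }x\in W\text{ and all inequivalent units }y,w.
\end{equation}
For a unit $y$ and $h\in H$, it follows that $f(x,hy)-hf(x,y)$ annihilates all units outside the classes of $y$ and $hy$. Hence
\begin{equation}\label{eq:lin}
f(x,hy)=hf(x,y).
\end{equation}

The expression $\Theta(x,y,z):=f(x+y,z)-f(x,z)-f(y,z)=\Delta_x\Delta_y\Delta_zq(0)$ is symmetric in $x,y,z\in W$. If all three are units, then $\Theta(hx,hy,hz)$ equals $h^3\Theta(x,y,z)$ by \eqref{eq:lin} and symmetry, and it equals $h^2\Theta(x,y,z)$ by \eqref{eq:hom}. So $\Theta$ vanishes on triples of units, by Lemma~\ref{lem:ann}\ref{a:h}.

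We claim that a map $\ell\colon W\to S$ with $\ell(x+y)=\ell(x)+\ell(y)$ for all units $x,y$ is additive. Indeed, for a unit $x$ and $n\in W^\circ$, choose a unit $u\nsim x$. Then
\[
\ell(x+n)=\ell(x+u)+\ell(n-u)=\ell(x)+\ell(u)+\ell(n-u)=\ell(x)+\ell(n).
\]
Since every non-unit is a sum of two units, the claim follows. Applied to $f(\cdot,z)$ for a unit $z$, it shows that $\Theta$ vanishes as soon as one argument is a unit. We may then apply it to $f(\cdot,z)$ for every $z$.

Thus $f$ is biadditive, and it is $S$-bilinear by \eqref{eq:lin}. We have $f(x,x)=-f(x,-x)=2q(x)$. So the set of $s\in S$ such that $q(sx)=s^2q(x)$ for all $x$ is closed under addition. It contains $\pm H$, so it equals $S$. Finally, the units inequivalent to a given unit generate $W$, so \eqref{eq:sym} implies \eqref{eq:line} by additivity.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:class}
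Let $\M$ be a local Moufang set with $\abs{\ol X}>3$. Then $\M$ satisfies \textnormal{(R1)--(R3)} if and only if $\M\cong\M(W,q)$ for a quadratic line $(S,W,q)$. The quadratic line can be chosen to be reduced, and it is then unique up to isomorphism and multiplication of $q$ by an element of $S^\times$. If \textnormal{(R4)} also holds, then $2\in S^\times$ and $\M\cong\M(S)$.
\end{theorem}
\begin{proof}
One implication is Proposition~\ref{pr:constr}. Assume (R1)--(R3). By Propositions~\ref{pr:odd} and~\ref{pr:even}, the map $q$ extends to a quadratic form $W\to S$ satisfying \eqref{eq:line}; under (R4), we take $q(se):=s^2$.

The set $\m:=\{s\in S\mid se\in W^\circ\}$ is a proper ideal. If $s\notin\m$, then $s^2=q(se)\in H$ is invertible in $S$. So $S$ is a local ring with maximal ideal $\m$. Let $n\in W^\circ$. The element $q(n+e)=\mu_e\mu_{n+e}$ is trivial on $\ol X$, so
\[
q(n)e=q(n+e)e-e-2n\in W^\circ,
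\]
that is, $q(n)\in\m$. Hence $(S,W,q)$ is a reduced quadratic line, and the units of $\M(W,q)$ are those of $\M$. By \eqref{eq:mu} and Propositions~\ref{pr:constr} and~\ref{pr:iso}, the identity of $W$ extends to an isomorphism $\M\cong\M(W,q)$. The last statement follows from Proposition~\ref{pr:odd} and Example~\ref{ex:sub}.

For uniqueness, note that an isomorphism between two such local Moufang sets may be assumed to preserve $0$ and $\infty$. It then identifies the groups $W$, their units and the maps $\mu_y\mu_x$, which act on $W$ as $q(x)q(y)^{-1}$. For reduced quadratic lines, it therefore identifies the rings $S\subseteq\End(W)$, and the two forms agree on the units up to an invertible factor. They agree everywhere up to this factor, because \eqref{eq:c} computes $q(n)$ from any units $x,y$ whose sum is a unit.
\end{proof}

\begin{remark}
Condition (R4) implies $\abs{\ol X}>3$, so the fifth condition in \cite[Theorem~5.20]{DR} is redundant. If the equivalence relation is trivial, then $S$ is a field. In characteristic $2$ we then have $f=0$, and $x\mapsto\sqrt{q(x)}$ embeds $W$ as an $S$-subspace of the field $S^{1/2}$. This recovers the theorem of \cite{Gr}.
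\end{remark}

\section{Characterizations of \texorpdfstring{$\PSL_2(R)$}{PSL2(R)}}\label{se:5}

\subsection{When the root groups are abelian}

We now drop (R2). As for Moufang sets \cite{Seg,DST}, we first show that the $\mu$-maps are involutions, and then deduce commutativity. The local difficulty is that halving need not be unique in $W^\circ$.

\begin{proposition}\label{pr:abelian}
Let $\M$ satisfy \textnormal{(R1)} and \textnormal{(R3)}. Then $W$ is abelian in each of the following cases:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\abs{\ol X}>4$, and the map $x\mapsto2x$ is injective on $W$;
\item $\abs{\ol X}>6$, and \textnormal{(R4)} holds.
\end{enumerate}
\end{proposition}
\begin{proof}
Call $u\in W$ \emph{rigid} if $2v=2u$ implies $v=u$. In case (a), every element is rigid. In case (b), every unit is rigid, by Lemma~\ref{lem:known}\ref{k:half} applied to $2u$.

We treat both cases at once, but case (a) is to be regarded as proved first. In case (b), the residue falls under case (a), by (R4) and Lemma~\ref{lem:known}\ref{k:half}. By Theorem~\ref{thm:class}, we can then identify $\ol W$ with a field $k$ such that $\ol{w\mu_x}=-\ol x^2/\ol w$. Here $\characteristic k\neq2$ and $\abs k\geq7$.

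Fix a unit $a$. We will use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $C\leq W$ contain $a$ and all elements outside the classes of $0$, $-a$ and $-2a$, where in case (b) two further classes may be excepted. Then $C=W$.
\end{itemize}
Indeed, $C$ contains at least one class, so it contains $W^\circ$ and the three classes named. This settles case (a). In case (b), $\ol C$ has at least three elements and misses at most two, so it equals $k$.

\emph{Step 1: $\mu_a^2=1$.} The element $z:=\mu_a^2\in H$ commutes with $\mu_a$ and with $H$, and hence with all $\mu$-maps. It fixes $a$ by Lemma~\ref{lem:known}\ref{k:neg}, so its fixed subgroup $C\leq W$ contains $a\mu_x$ for every unit $x$. Let $x$ and $a+x$ be units, and put $c:=-a+a\mu_x\in C$. By Lemma~\ref{lem:known}\ref{k:sum},
\[
2(c-x)=c+(-x+c-x)=c+a\mu_{a+x}\in C.
\]
If $c-x$ is rigid, then $z$ fixes $c-x$, and so $x\in C$. In case (b), the residue of $c-x$ is $-(\ol x^2+\ol a\,\ol x+\ol a^2)/\ol a$, which vanishes for at most two classes $\ol x$. By $(*)$ we get $C=W$, so $z=1$. As $a$ was arbitrary, $\mu_{-x}=\mu_x$ for all units $x$.

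\emph{Step 2: $a$ is central.} Put $p(x):=-(a\mu_x)$ for units $x$. If $x$ and $a+x$ are units, then Lemma~\ref{lem:known}\ref{k:sum} for the pairs $(a,x)$ and $(-a,-x)$ gives, using Step~1,
\[
p(a+x)=x+p(x)+a+x,\qquad p(x+a)=x+a+p(x)+x.
\]
Let $x$ lie outside the classes of $0$, $-a$ and $-2a$. Put $u:=2(x+a)$ and $v:=2(a+x)$. Applying the two formulas in either order, we obtain
\[
u+p(x)+u=p(a+x+a)=v+p(x)+v,
\]
and hence $2(u+p(x))=2(v+p(x))$. If $u+p(x)$ is rigid, then $u=v$. Since the unit $x+a$ is rigid, this gives $x+a=a+x$. In case (b), the residue of $u+p(x)$ is $(\ol x^2+2\ol a\,\ol x+2\ol a^2)/\ol a$, which again vanishes for at most two classes. By $(*)$, the centralizer of $a$ is $W$. Since the units generate $W$, we are done.
\end{proof}

\begin{theorem}\label{thm:PSL2}
Let $\M$ be a local Moufang set with $\abs{\ol X}>6$. Then $\M\cong\M(R)$ for a local ring $R$ with $2\in R^\times$ if and only if $\M$ satisfies \textnormal{(R1)}, \textnormal{(R3)} and \textnormal{(R4)}.
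\end{theorem}
\begin{proof}
The conditions hold in $\M(R)$ by Example~\ref{ex:sub}. The converse follows from Proposition~\ref{pr:abelian} and Theorem~\ref{thm:class}.
\end{proof}

\subsection{Arbitrary local rings}

In residue characteristic $2$, a further condition is needed to single out $\M(R)$ among the $\M(W,q)$. We use the diagonal subgroup of $\mathsf{PGL}_2(R)$, in the spirit of J.~Tits' characterization of $\mathsf{PGL}_2$ among sharply $3$-transitive groups \cite{Tits}.

\begin{theorem}\label{thm:all}
A local Moufang set $\M$ is isomorphic to $\M(R)$ for some local ring $R$ if and only if it satisfies \textnormal{(R2)} and has a group $T$ of automorphisms that fixes $0$ and $\infty$, is transitive on the units, and is inverted by every $\mu$-map. If $\abs{\ol X}>3$, then \textnormal{(R2)} may be omitted.
\end{theorem}
\begin{proof}
For $\M(R)$, take the diagonal subgroup of $\mathsf{PGL}_2(R)$. Conversely, $T$ is abelian because inversion is an automorphism of it. By Lemma~\ref{lem:aut}, it is regular on the units. Let $\iota\in T$ map $e$ to $-e$. As $\iota$ commutes with $T$, it maps every unit to its negative. So $\iota^2=1$, hence $\iota$ commutes with $\tau$, and $\M$ is special.

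If $x$, $y$ and $x+y$ are units, then $-x-y=(x+y)\iota=-(x+y)$, so $x$ and $y$ commute. If $\abs{\ol X}>3$, these elements $y$ generate $W$ together with $x$, and (R2) follows.

Let $R\subseteq\End(W)$ be the commutative ring generated by $T$. Then $W=Re$, so we can identify $W$ with $R$ and $W^\times$ with $T$. The complement of the proper ideal $W^\circ$ consists of invertible elements, so $R$ is local. For units $x$ and $w=xt$ with $t\in T$, we have
\[
w\mu_x=x\mu_xt^{-1}=-xt^{-1}=-x^2w^{-1}.
\]
In particular, $\mu_x^2=1$ by Lemma~\ref{lem:aut}, and Proposition~\ref{pr:iso} gives $\M\cong\M(R)$.
\end{proof}

\section{The exceptional cases}\label{se:6}

All examples in this section are obtained from Proposition~\ref{pr:normal}. The first one shows that Theorem~\ref{thm:class} fails for $\abs{\ol X}=3$.

\begin{example}
Let $X=\F_3[\epsilon]/(\epsilon^2)$, with congruence modulo $\epsilon$ as equivalence. Let $\Gamma$ be the affine group of this ring and $U$ the group of multiplications. The ring elements $0$ and $1$ serve as the base points $\infty$ and $0$, respectively. Then $H=1$, and $W$ is the multiplicative group of the ring, which is cyclic of order $6$. The map $x\mapsto1-x$ interchanges the base points and agrees with $x\mapsto x^{-1}$ on the remaining class. So (R1)--(R3) hold. On the other hand, if $\M(W,q)$ has three classes, then $S/\m=\F_2$, so $W$ has no element of order $3$.
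\end{example}

If (R4) holds and $\abs{\ol X}\leq6$, then $\ol W$ has order $3$ or $5$. Theorem~\ref{thm:PSL2} fails in both cases.

\begin{example}\label{ex:35}
Let $p\in\{3,5\}$, $\Omega:=\P^1(\F_p)$ and $A:=\PSL_2(p)$. The group $A$ is generated by $u\colon t\mapsto t+1$ and $\sigma\colon t\mapsto-1/t$. Let $\zeta\in\F_{16}$ have order $p$, and define $\phi\colon\Omega\to\F_4$ by $\phi(t):=\zeta^t+\zeta^{-t}$ and $\phi(\infty):=0$. The translates of $\phi$ span a $2$-dimensional $\F_4$-space $E_\infty$, with basis $\phi$ and $\phi'\colon t\mapsto\phi(t-1)$, on which $u$ has eigenvalues $\zeta^{\pm1}$. Put $E:=E_\infty\oplus\F_4\mathbf1$, where $\mathbf 1$ is the constant function.

The space $E$ is $A$-invariant. For $p=3$, it consists of the functions with sum zero. For $p=5$, it is the hexacode: with $\omega:=\zeta+\zeta^{-1}$, the values of $\phi$ at $\infty,0,\dots,4$ are $0,0,\omega,\omega^2,\omega^2,\omega$, and $\sigma$ fixes $\phi$ and sends $\phi'$ to $\phi'+\omega^2\phi+\omega\mathbf1$.

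For $p=3$, let $L$ be the $1$-dimensional $\F_4A$-module on which $u$ acts as $\zeta$. For $p=5$, let $L:=E/\F_4\mathbf1$. We view $C:=E\otimes L$ as a space of functions $\Omega\to L$. The group $\Gamma:=C\rtimes A$ acts transitively on $X:=\Omega\times L$ by
\[
(t,l)c:=(t,l+c(t)),\qquad(t,l)g:=(tg,lg)\qquad(c\in C,\ g\in A).
\]
The classes are the sets $\{t\}\times L$, and the base points are $(\infty,0)$ and $(0,0)$. Put
\[
V:=[E_\infty\otimes L,u],\qquad U:=V\rtimes\langle u\rangle .
\]
Then $U$ is normal in $\Gamma_\infty=(E_\infty\otimes L)\rtimes A_\infty$. Over $\F_{16}$, let $e_\pm\in E_\infty$ and $l_\pm\in L$ be eigenvectors of $u$ for $\zeta^{\pm1}$, where $l_-$ is absent if $p=3$. The space $V$ is spanned by $e_+\otimes l_+$ and, if $p=5$, by $e_-\otimes l_-$. An eigenfunction of $u$ in $E_\infty$ does not vanish at $0$, so evaluation at $0$ is an isomorphism $V\to L$. Hence $U$ is regular on $X\setminus\ol\infty$. We obtain a local Moufang set with residue $\M(\F_p)$, so (R4) holds. It has $16$ or $96$ points, and its root groups $\F_4\rtimes C_3$ or $\F_{16}\rtimes C_5$ are not abelian.

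We have $\Gamma_{0,\infty}=D\rtimes A_{0,\infty}$, with $D:=\phi\otimes L$. Since $\phi$ vanishes only at $0$ and $\infty$, every unit has the form $x=(t,0)d$ with $d\in D$. As $-(t,0)=(-t,0)$ and $\sigma$ normalizes $D$, Lemma~\ref{lem:aut} gives
\[
(-x)\sigma=(1/t,0)d^\sigma=-(x\sigma).
\]
So (R1) holds.

It remains to check (R3). If $p=3$, then $A_{0,\infty}=1$ and $H\leq D$. If $p=5$, then $A$ is perfect and acts trivially on $\Lambda^2L$. Let $N$ be the kernel of $C\to L\otimes L\to\Lambda^2L$. Then $N\rtimes A$ is a normal subgroup of $\Gamma$ containing $U$, so it contains $G$. Hence $H\leq(D\cap N)\rtimes A_{0,\infty}$. The space $D\cap N$ is $1$-dimensional over $\F_4$, so the group $A_{0,\infty}$ of order $2$ acts trivially on it. Thus $H$ is abelian.
\end{example}

In characteristic $2$, there are such examples over every field. We use a degenerate version of the Hermitian construction of \cite[Chapter~8]{Rij}.

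\begin{example}\label{ex:2}
Let $k$ be a field of characteristic $2$. Let $R:=k\oplus\m$, with $\m=k\epsilon\oplus k\epsilon^*$ and $\m^2=0$, and let $*$ be the $k$-linear involution interchanging $\epsilon$ and $\epsilon^*$. View $M:=k^2$ as an $R$-module with $\m M=0$, and put $\beta(x,y):=\epsilon x_1y_2+\epsilon^*x_2y_1$. On $R\oplus M\oplus R$, we have the Hermitian form
\[
\langle(a,x,b),(a',x',b')\rangle:=a^*b'+b^*a'+\beta(x,x').
\]
Let $X$ consist of the isotropic points $[a,x,b]$ with $a$ or $b$ invertible. Two points are equivalent if $[a,b]$ has the same image in $\P^1(k)$. We put $\infty:=[0,0,1]$, and write $(y,t)$ for $[1,y,t]$, so that $t+t^*=\beta(y,y)$. The isometries
\[
\alpha_{(y,t)}\colon(a,x,b)\mapsto\bigl(a,\,x+ay,\,b+\beta(y,x)+at\bigr)
\]
form a group $U$ that fixes $\infty$, is regular on $X\setminus\ol\infty$, and induces the translations on $\P^1(k)$. The group law is
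\[
(y,t)+(y',t')=\bigl(y+y',\,t+t'+\beta(y',y)\bigr),\qquad -(y,t)=(y,t^*).
\]
Every $y$ occurs, with $t=\epsilon y_1y_2$ for instance, and $\beta$ is not symmetric. So $U$ is not abelian.

Let $\Gamma$ be generated by $U$ and $\sigma\colon(a,x,b)\mapsto(b,x,a)$. Both act trivially on $(\m\oplus M\oplus\m)/(\m\oplus0\oplus\m)$. An element of $\Gamma_{0,\infty}$ preserves the orthogonal complement $M$ of the two base points, and therefore has the form $(a,x,b)\mapsto(ra,x,(r^*)^{-1}b)$ with $r\in R^\times$. These maps commute with each other and normalize $U$. So $U$ is normal in $\Gamma_\infty=\Gamma_{0,\infty}U$, and we get a local Moufang set with residue $\M(k)$ satisfying (R3). Finally, $(y,t)\sigma=(t^{-1}y,t^{-1})$ for a unit $(y,t)$. Since $t$ and $t^*$ act in the same way on $M$, the map $\sigma$ commutes with negation, and (R1) holds.
\end{example}

We can now say exactly over which residue fields the result for Moufang sets carries over.

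\begin{theorem}\label{thm:sharp}
For a field $k$, the following are equivalent:
\begin{enumerate}
\item every special local Moufang set with abelian Hua subgroup and residue $\M(k)$ is isomorphic to $\M(R)$ for a local ring $R$;
\item every special local Moufang set with abelian Hua subgroup and residue $\M(k)$ has abelian root groups;
\item $\characteristic k\neq2$ and $\abs k>5$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Examples~\ref{ex:35} and~\ref{ex:2}. If (iii) holds, then so does (R4), which depends only on the residue. Theorem~\ref{thm:PSL2} then gives (i).
\end{proof}

\end{document}
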